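\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{braket}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Nt}{N_{\textrm{tot}}}
\newcommand{\mae}{\Delta\widetilde{\theta}}
\newcommand{\rms}{\Delta_{\textrm{rms}}\widetilde{\theta}}

\begin{document}

\title{A repeat-until-success phase-estimation protocol within a factor 13/12 of the Heisenberg Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With $\Nt$ queries to a unitary operation, the smallest possible root-mean-square error of an estimate of its phase is asymptotically $\pi/\Nt$. The best reported single-qubit protocol exceeds this limit by a factor of $1.43$, a value found numerically. Here, we construct a single-qubit protocol whose point-identification step signals its own failures and is repeated until it succeeds. We calculate its errors analytically, in terms of the mean number of queries $\Nb$. For every phase and large $\Nb$, the root-mean-square error is below $\frac{13}{12}\pi/\Nb$ and the mean absolute error is below $2.55/\Nb$. We prove that no protocol, entangled or not, can lower these constants beyond $\pi$ and $2.315$, and that one qubit with projective measurements cannot reach $\pi$. For high-confidence intervals, in contrast, we show that one qubit attains the optimal leading constant.
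\end{abstract}

\maketitle

\textit{Introduction}.---Clocks, interferometers and many quantum algorithms rely on estimating the phase $\theta$ of a unitary operation $\hat U(\theta)$. If nothing is known about $\theta$ and $\hat U(\theta)$ is applied $\Nt$ times, the root-mean-square (RMS) error of an estimate $\widetilde\theta$ is asymptotically at least $\pi/\Nt$. This is the exact Heisenberg Limit \cite{Luis,vanDam,Gorecki}. Entangled probes attain it, and two interacting qubits suffice \cite{Najafi}. It is natural to ask how much is lost with only one qubit.

Smith, Barnes and Arvidsson-Shukur \cite{Smith} divide single-qubit estimation into two steps. Fine-tuning uses deep circuits to produce several precise candidates for $\theta$. Point identification uses shallower circuits to select one of them. They report a mean absolute error of $\mathcal O[\sqrt{\log(\log \Nt)}/\Nt]$. Other single-qubit protocols, both earlier \cite{Higgins07,Higgins09,Kimmel,Belliardo} and later \cite{Smith23}, achieve $\mathcal O(1/\Nt)$, so what remains to be improved is the constant. The protocol of Higgins \textit{et al.} exceeds the Heisenberg Limit by a factor of $1.56$ \cite{Higgins07}. The smallest published factor that we know of is $1.43$, due to de Neeve \textit{et al.} \cite{deNeeve}. Both values are numerical, and the proven constants are much larger \cite{Belliardo}.

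In this Letter, we let the measurement outcomes decide when the protocol stops, and we count the mean number of queries, $\Nb=\E[\Nt]$. Protocols with a fixed budget are a special case. We give a two-step protocol that satisfies, for every $\theta$ and as $\Nb\to\infty$,
\begin{equation}
\label{eqn:main}
\begin{split}
\Nb\,\rms&\to 1.0824\ldots\times\pi<\tfrac{13}{12}\pi,\\
\Nb\,\mae&\to 2.5496\ldots,
\end{split}
\end{equation}
where $\rms$ is the RMS error and $\mae$ is the mean absolute error. We then prove that, with the same accounting, the two constants are at least $\pi$ and $2.3155$ for all protocols. Hence, entanglement can improve on our errors by factors of at most $1.083$ and $1.102$, respectively. We also prove that part of the first gap is unavoidable for a projectively measured qubit. Finally, we show that no such gap remains for confidence intervals with a small failure probability.

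\textit{Background}.---As in Ref.~\cite{Smith}, we work in the span of the two extremal eigenstates of the generator. Up to a global phase, $\hat U(\theta)=\ket0\!\bra0+e^{i\theta}\ket1\!\bra1$. The circuit $C(n,\beta)$ prepares $(\ket0+\ket1)/\sqrt2$, applies $\hat U(\theta)$ $n$ times, and measures in the basis $(\ket0+\sigma e^{i\beta}\ket1)/\sqrt2$. Its outcome $\sigma=\pm1$ has probability
\begin{equation}
\label{eqn:born}
\tfrac12\left[1+\sigma\cos(n\theta-\beta)\right].
\end{equation}
We write $\xi=\theta-\widetilde\theta$ for the error, reduced to $(-\pi,\pi]$. Thus, $\mae=\E|\xi|$ and $\rms=(\E\,\xi^2)^{1/2}$. The factors quoted above refer to the Holevo variance, which is asymptotically no larger than $\E\,\xi^2$. For an event $A$, $\E[X;A]$ denotes the mean of $X$ times the indicator of $A$. We use the functions
\begin{equation}
g(x)=1-\cos x,\qquad S(x)=\frac{\sin(x/2)}{x/2}.
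\end{equation}

Every query is counted in $\Nt$, including those in failed attempts, and every run returns an estimate. The count is a classical random variable. It should not be confused with the photon number of a coherent superposition, for which different bounds hold \cite{Berry12}.

\textit{Two-step protocol}.---Let $D=2^m$ be the maximum circuit depth. Fine-tuning produces an estimate $\beta$ of $D\theta$. Point identification, described below, either converts $\beta$ into an estimate of $\theta$ or aborts. One round consists of the following.
\begin{enumerate}
\item Draw $\beta$ uniformly from $[0,2\pi)$. Run $C(D,\beta)$, and add $\pi$ to $\beta$ if the outcome is $-1$. Then run $C(D,\beta+\pi/2)$, and add $\sigma\pi/4$ to $\beta$.
\item Attempt point identification. If it passes, return its estimate.
\item Otherwise, run $C(D,\beta+\pi/2)$, add $3\sigma\pi/8$ to $\beta$, and attempt point identification again. If it passes, return its estimate.
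\end{enumerate}
If both attempts abort, a new and independent round begins.

Item 1 is the two-photon case of adaptive interferometry \cite{Berry00}. After its first circuit, the error $y=D\theta-\beta$ has density $(1+\cos y)/2\pi$ modulo $2\pi$, whatever the value of $\theta$. Each outcome of the second circuit then contributes half of the density
\begin{equation}
\label{eqn:rho}
\begin{split}
\rho(y)&=\tfrac1{2\pi}\left[1+\cos(y+\tfrac\pi4)\right]\left[1+\cos(y-\tfrac\pi4)\right]\\
&=\tfrac1{2\pi}\left[1+\sqrt2\cos y+\tfrac12\cos2y\right].
\end{split}
\end{equation}
The moments $c_k=\E[\cos ky]$ are $c_0=1$, $c_{\pm1}=1/\sqrt2$ and $c_{\pm2}=1/4$. All others vanish.

\textit{Heralded method for point identification}.---Set $\beta_0=\beta$. For $j=1,\ldots,m$, run $C(2^{m-j},\beta_{j-1}/2)$ twice, and abort if the outcomes differ. If both are $+1$, set $\beta_j=\beta_{j-1}/2$. If both are $-1$, set $\beta_j=\beta_{j-1}/2+\pi$. If all $m$ levels pass, return $\widetilde\theta=\beta_m$.

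This is the semiclassical Fourier transform \cite{Griffiths} with each measurement duplicated. Two measurements per level were studied in Refs.~\cite{Higgins07,Berry09}, where all outcomes are retained and the error scales only as $1/\sqrt{\Nt}$. Restarts and consistency tests have been used to make phase estimation reliable \cite{Wiebe,Russo}. What is new here is that aborting on disagreement divides the mean of $g$ by exactly four at each level.

To see this, let $y_j=2^{m-j}\theta-\beta_j$, so that $y_0=y$ and $y_m=\xi$ modulo $2\pi$. Given $y_{j-1}$, Eq.~\eqref{eqn:born} shows that $y_j$ takes each of the two values $u\in\{y_{j-1}/2,\;y_{j-1}/2+\pi\}$ with probability $\cos^4(u/2)$. For both values, $\sin^2u=g(y_{j-1})/2$. Also, the two values of $\cos^2(u/2)$ sum to one. Therefore,
\begin{equation}
\begin{split}
1-\sum_u\cos^4\tfrac u2&=\tfrac14g(y_{j-1}),\\
\sum_ug(u)\cos^4\tfrac u2&=\sum_u\tfrac12\sin^2u\,\cos^2\tfrac u2=\tfrac14g(y_{j-1}).
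\end{split}
\end{equation}
By induction, for a given $y$,
\begin{equation}
\label{eqn:key}
\begin{split}
\E[g(y_j);\,\textrm{levels }1,\ldots,j\textrm{ pass}]&=4^{-j}g(y),\\
\Pr[\textrm{abort at level }j]&=4^{-j}g(y).
\end{split}
\end{equation}
The attempt thus aborts with probability $\kappa g(y)$, where $\kappa=(1-4^{-m})/3$. Its mean number of queries is
\begin{equation}
\label{eqn:cost}
\begin{split}
&\sum_{j=1}^m2^{m-j+1}\left[1-\tfrac13(1-4^{1-j})g(y)\right]\\
&\qquad=2D\left[1-\tfrac17g(y)\right]+\mathcal O(1).
\end{split}
\end{equation}

The full error distribution is also explicit. Each of the $D$ solutions of $D\xi=y$ modulo $2\pi$ occurs with probability
\begin{equation}
\label{eqn:dist}
\prod_{j=0}^{m-1}\cos^4\frac{2^j\xi}{2}=\left[\frac{\sin(y/2)}{D\sin(\xi/2)}\right]^4.
\end{equation}
Hence, $\E[\sin^4(\xi/2);\,\textrm{pass}]\leq D^{-3}$. On $[-\pi,\pi]$, both $\xi^4$ and $|\xi^2-2g(\xi)|$ are at most a constant times $\sin^4(\xi/2)$. With Eq.~\eqref{eqn:key}, this gives
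\begin{equation}
\label{eqn:mom}
\begin{split}
\E[\xi^2;\,\textrm{pass}]&=2g(y)/D^2+\mathcal O(D^{-3}),\\
\E[\xi^4;\,\textrm{pass}]&=\mathcal O(D^{-3}).
\end{split}
\end{equation}
Finally, $|\sin(\xi/2)|\geq|\xi|/\pi$, so dominated convergence in Eq.~\eqref{eqn:dist} gives
\begin{equation}
\label{eqn:abs}
D\,\E[|\xi|;\,\textrm{pass}]\to\sum_{x\in y+2\pi\mathbb Z}|x|\,S(x)^4,
\end{equation}
with the left-hand side bounded uniformly in $y$ and $D$.

\textit{Errors and resources}.---We now average over $y$. The first attempt receives the density $\rho$. Its aborted part has density $\kappa g\rho$, with cosine moments $\kappa d_k$, where
\begin{equation}
d_k=c_k-\tfrac12(c_{k-1}+c_{k+1}).
\end{equation}
This density has two main peaks, and the extra circuit in item 3 chooses between them. That circuit multiplies the density by $(1+\sigma\sin y)/2$ and replaces $y$ by $y-3\sigma\pi/8$. Summing over $\sigma$, the second attempt receives an even, unnormalized density with moments $\kappa r_k$, where
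\begin{equation}
r_k=d_k\cos\frac{3k\pi}{8}+\frac{d_{k-1}-d_{k+1}}{2}\sin\frac{3k\pi}{8}.
\end{equation}
The contribution of an attempt is linear in the density it receives. For a whole round, we can therefore integrate against the sum of the two densities. As $m\to\infty$, this sum tends to
\begin{equation}
\label{eqn:b}
\frac1{2\pi}\Big[b_0+2\sum_{k=1}^4b_k\cos ky\Big],\qquad b_k=c_k+\frac{r_k}3.
\end{equation}
The integral of $g$ against it is $G=b_0-b_1$. A round thus succeeds with limiting probability $s=b_0-G/3$.

On average, a round runs $2+(b_0-1)$ circuits of depth $D$. By Eq.~\eqref{eqn:cost}, it spends $2D(b_0-G/7)$ further queries on point identification, to leading order. The rounds are independent and identically distributed. So $\Nb$ is the mean cost of a round divided by its success probability, and the final error is that of one round conditioned on success. Equations \eqref{eqn:mom}, \eqref{eqn:abs} and \eqref{eqn:b} give
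\begin{equation}
\label{eqn:limits}
\begin{split}
\frac{\Nb}{D}&\to\frac{1+3b_0-2G/7}{s},\\
D\,\rms&\to\sqrt{2G/s},\\
D\,\mae&\to\frac{1}{2\pi s}\Big[b_0I_0+2\sum_{k=1}^4b_kI_k\Big],
\end{split}
\end{equation}
where $I_k=\int_{\mathbb R}|x|S(x)^4\cos kx\,dx$. To evaluate $I_k$, let $(a_{-2},\ldots,a_2)=(1,-4,6,-4,1)$. The integrand equals $|x|^{-3}\sum_ja_j\cos[(k+j)x]$. Two integrations by parts and Frullani's integral yield
\begin{equation}
I_k=\sum_{j=-2}^2a_j(k+j)^2\ln|k+j|,
\end{equation}
where a term with $k+j=0$ is zero.

\begin{table}[t]
\caption{Values of the closed-form coefficients.}
\label{tab:coef}
\begin{ruledtabular}
\begin{tabular}{crrrr}
$k$&$d_k$&$r_k$&$b_k$&$I_k$\\ \hline
0&$0.292893$&$0.292893$&$1.097631$&$5.545177$\\
1&$0.082107$&$0.214555$&$0.778625$&$-1.202844$\\
2&$-0.103553$&$0.146447$&$0.298816$&$-0.733800$\\
3&$-0.125000$&$0.135299$&$0.045100$&$-0.252183$\\
4&$0$&$0.062500$&$0.020833$&$-0.133645$
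\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab:coef} gives $G=0.319006$ and $s=0.991296$. The three limits in Eq.~\eqref{eqn:limits} are $4.23864$, $0.80226$ and $0.60152$. Multiplying the first by each of the others proves Eq.~\eqref{eqn:main}. The deepest circuit uses less than a quarter of the mean budget.

Budgets between consecutive powers of two lose nothing asymptotically. Run the protocol twice with the same $m$, once on $\hat U(\theta)^k$ and once on $\hat U(\theta)$. The mean cost is $k+1$ times that of one run. The first run gives $k$ candidates for $\theta$, and we return the one nearest to the second run's estimate. Call the two errors $\xi_1$ and $\xi_2$. If $|\xi_1|<\pi/2$ and $|\xi_2|<\pi/2k$, the final error is $\xi_1/k$. By Eq.~\eqref{eqn:mom} and Markov's inequality, these conditions fail with probability $\mathcal O(k^4/D^3)$. This is $o[(kD)^{-2}]$ when $k^6=o(D)$. Letting $k$ grow slowly, we can match any large target for $\Nb$ to relative accuracy $1/k$, and Eq.~\eqref{eqn:main} still holds.

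The count $\Nt$ has a light tail. With probability above $0.9$, the first attempt passes and $\Nt=4D-2$. A round uses fewer than $7D$ queries and fails with probability $\kappa^2(r_0-r_1)<0.009$. Hence, for integer $R\geq1$,
\begin{equation}
\Pr[\Nt>7RD]<0.009^R.
\end{equation}
To impose a hard cap, one can stop after $R$ failed rounds and run the protocol of Ref.~\cite{Belliardo}, which has RMS error $\mathcal O(1/D)$ for a fixed budget $D$. The limits in Eq.~\eqref{eqn:limits} then change by $\mathcal O(0.009^R)$. For a sufficiently large constant $R$, the factor remains below $13/12$ and $\Nt\leq(7R+1)D$ in every run.

\textit{Lower bounds}.---Random stopping does not allow a protocol to beat the Heisenberg Limit. To show this, we admit any number of probes and ancillas, and any $\theta$-independent operations and measurements. We average the errors and $\Nb$ over a uniform $\theta$, so the bounds also apply to their worst-case values.

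Let $\ell$ be the complete record of a run, including its random choices, and let $n=n_\ell$ be its number of queries. Each query raises the degree of every amplitude in $e^{i\theta}$ by at most one. So the probability $P_\ell(\theta)$ of the record is a non-negative trigonometric polynomial of degree at most $n$. By the Fej\'er--Riesz theorem, the density of $\xi$ given $\ell$ is $|\psi(\xi)|^2$, where
\begin{equation}
\psi(\xi)=\frac1{\sqrt{2\pi}}\sum_{j=0}^n\psi_je^{ij\xi},\qquad\sum_j|\psi_j|^2=1.
\end{equation}
We apply the Fourier method of Refs.~\cite{Luis,vanDam,Imai} to each record separately.

First, $\E[\cos\xi\,|\,\ell]=\textrm{Re}\sum_j\psi_j^*\psi_{j+1}$. This tridiagonal form has eigenvalues $\cos[j\pi/(n+2)]$, for $j=1,\ldots,n+1$. Since $\xi^2\geq2g(\xi)$,
\begin{equation}
\label{eqn:leaf}
\E[\xi^2\,|\,\ell]\geq2\,\E[g(\xi)\,|\,\ell]\geq2-2\cos\frac{\pi}{n+2}.
\end{equation}
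The right-hand side is convex for $n\geq0$. Jensen's inequality gives
\begin{equation}
\label{eqn:HL}
\rms\geq2\sin\frac{\pi}{2\Nb+4}\sim\frac{\pi}{\Nb}.
\end{equation}

Second, let $M=\E[|\xi|\,|\,\ell]$. We use the lowest Dirichlet eigenvalue of $(-d^2/dx^2)^{1/2}$ on $(-1,1)$, which is $\lambda=1.15777\ldots$ \cite{Kulczycki}. Its variational characterization states that
\begin{equation}
\label{eqn:frac}
\int_{\mathbb R}|x||\Psi(x)|^2dx\geq\frac{2\lambda}{W}\int_{\mathbb R}|\Psi(x)|^2dx
\end{equation}
whenever the Fourier transform of $\Psi\in L^2$ is supported in an interval of length $W$. Take $\Psi=\psi S^2$, for which $W=n+2$. The standard sums over $x\in\xi+2\pi\mathbb Z$ are
\begin{equation}
\label{eqn:sums}
\begin{gathered}
\sum S(x)^2=1,\qquad\sum S(x)^4=1-\tfrac13g(\xi),\\
\sum x^2S(x)^4=2g(\xi).
\end{gathered}
\end{equation}
By the Cauchy--Schwarz inequality, $\sum|x|S(x)^4\leq\sqrt{2g(\xi)}\leq|\xi|$. Also, $g(\xi)\leq|\xi|$. Equation \eqref{eqn:frac} therefore implies $M\geq2\lambda(1-M/3)/(n+2)$, and so $M\geq2\lambda/(n+3)$. Jensen's inequality gives
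\begin{equation}
\label{eqn:HLabs}
\mae\geq\frac{2\lambda}{\Nb+3},\qquad2\lambda=2.3155\ldots.
\end{equation}
The constants in Eq.~\eqref{eqn:main} exceed those in Eqs.~\eqref{eqn:HL} and \eqref{eqn:HLabs} by less than $8.3\%$ and $10.2\%$.

The first excess cannot be removed entirely. Consider protocols that use one qubit, arbitrary single-qubit gates, projective measurements and classical feed-forward. There is an absolute constant $c>0$ such that all of them obey
\begin{equation}
\label{eqn:gap}
\rms\geq(1+c)\,\pi/\Nb
\end{equation}
once $\Nb$ is large enough. The insufficiency of one qubit is remarked on in Ref.~\cite{Najafi}, but we know of no earlier proof of an asymptotic gap. We give one in the Appendix. The optimal factor for this class therefore lies strictly between $1$ and $13/12$.

\textit{Verification using a Chebyshev filter}.---Suppose instead that we require $\Pr[|\xi|>\delta]\leq\epsilon$. The optimal cost is of order $\ln(1/\epsilon)/\delta$ \cite{Mande}. We obtain the optimal constant with one qubit by producing a cheap estimate and then verifying it, as in the feedback code of Yamamoto and Itoh \cite{Yamamoto}.

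Let $0<\delta<1$ and $n=\lceil\ln(8/\epsilon)/\delta\rceil$. With $T_n$ the Chebyshev polynomial, define Dolph's filter \cite{Dolph},
\begin{equation}
A(\xi)=\frac{T_n[\cos(\xi/2)/\cos(\delta/2)]}{T_n[1/\cos(\delta/2)]}.
\end{equation}
The function $e^{in\xi/2}A(\xi)$ is a polynomial of degree $n$ in $e^{i\xi}$, with modulus at most one. Any such polynomial is a transition amplitude of $n$ copies of $\hat U(\xi)$ interleaved with single-qubit gates \cite{Motlagh}. Since $\hat U(\xi)=\hat U(\theta)\hat U(-\widetilde\theta)$, one circuit with $n$ queries can accept an estimate with probability $A(\xi)^2$. We draw estimates from the two-step protocol until one is accepted.

We have $T_n[1/\cos(\delta/2)]\geq e^{n\delta/2}/2$, so $A(\xi)^2\leq\epsilon/2$ for $|\xi|>\delta$. On $(1,\infty)$, $T_n$ is convex and $T_n'(x)/T_n(x)\leq n/\sqrt{x^2-1}$. Its tangent at $1/\cos(\delta/2)$ gives
\begin{equation}
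A(\xi)^2\geq1-\frac{n\xi^2}{4\sin(\delta/2)}
\end{equation}
for $|\xi|\leq\delta$. For $|\xi|>\delta$, the right-hand side is negative, so the bound holds there too. Choose $D$ of order $n(n\delta)^{-1/3}$. Then $\E\,\xi^2=\mathcal O(D^{-2})$, and an estimate is rejected with probability $\mathcal O[(n\delta)^{-1/3}]$. For small $\epsilon$, this is below $1/2$. The accepted estimate then has $|\xi|>\delta$ with probability at most $\epsilon$, and
\begin{equation}
\label{eqn:conf}
\Nb=\frac{\ln(1/\epsilon)}{\delta}\left(1+\mathcal O\big[\ln^{-1/3}(1/\epsilon)\big]\right).
\end{equation}

No protocol has a smaller leading constant. A function with Fourier support in an interval of length $W$ has at least a fraction $\Gamma(W\delta)$ of its squared norm outside $[-\delta,\delta]$. Here, $\Gamma$ is positive and decreasing, and $\ln\Gamma(z)\sim-z$ as $z\to\infty$ \cite{Fuchs}. Apply this to $\psi S$, using Eq.~\eqref{eqn:sums} and $S(x)^2\geq1-x^2/12$. It follows that a record $\ell$ fails with probability at least $\Gamma[(n_\ell+1)\delta]-\delta^2/12$. For any $\eta>0$, Markov's inequality for $n_\ell$ then gives
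\begin{equation}
\epsilon\geq\frac{\eta}{1+\eta}\,\Gamma\big[(1+\eta)\Nb\delta+\delta\big]-\frac{\delta^2}{12}.
\end{equation}
Taking $\delta\to0$, then $\epsilon\to0$ and then $\eta\to0$ shows that $\Nb\delta/\ln(1/\epsilon)$ is asymptotically at least one.

\textit{Conclusion}.---We have constructed a single-qubit protocol in which each attempt at point identification costs less than two of the deepest circuits and signals its own failure. For a given mean number of queries, its RMS and mean absolute errors are asymptotically within $8.3\%$ and $10.2\%$ of bounds that hold for all protocols. It needs no posterior distribution, only additions and halvings of one angle. With a verification circuit, it also reaches the optimal leading cost of high-confidence intervals.

Our analysis assumes noiseless circuits, and the protocol, unlike that of Ref.~\cite{Smith}, requires feed-forward. The factor $13/12$ refers to the mean cost, which determines the total cost when many phases are estimated. We do not claim it when a single run is charged its worst-case cost. The exact single-qubit constant remains unknown under either accounting.

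\textit{Appendix: Proof of Eq.~\eqref{eqn:gap}}.---Suppose that Eq.~\eqref{eqn:gap} is false. Then some sequence of such protocols has $\Nb\to\infty$ and $\Nb\,\rms\to\pi$. We pass to subsequences freely and use the variable $x=\Nb\theta$. Sums over records include averages over random choices. ``Type'' means exponential type. The facts that we use about entire functions can be found in Refs.~\cite{Boas,Levin}.

\textit{(a) Typical records are optimal.} The bound in Eq.~\eqref{eqn:leaf}, multiplied by $\Nb^2$, tends to the strictly convex function $\pi^2(n/\Nb)^{-2}$. Near-equality in Jensen's inequality thus forces $n_\ell/\Nb\to1$ in probability. On this scale, the two leading eigenvalues of the tridiagonal form remain separated. So the vector $(\psi_j)$ approaches the leading eigenvector, $\psi_j\propto\sin[\pi(j+1)/(n+2)]$, in probability and up to a phase. The density of $\Nb\xi$ given $\ell$ then approaches, in $L^1$,
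\begin{equation}
K(x)=\frac{4\pi\cos^2(x/2)}{(\pi^2-x^2)^2}.
\end{equation}
The entire function $K$ has type one. Its only zeros are double zeros at $\pm3\pi,\pm5\pi,\ldots$. Its Fourier transform, the autocorrelation of a half-period of a sine, is positive and smooth for $0<|\omega|<1$.

Consequently, there are functions $K_\ell(x)=w_\ell K(x-\phi_\ell)$, periodized with period $2\pi\Nb$, such that
\begin{equation}
\label{eqn:rigid}
\frac1{\Nb}\sum_\ell\int_0^{2\pi\Nb}|P_\ell-K_\ell|\,dx\to0.
\end{equation}
Here, $w_\ell\geq0$, and we can set $w_\ell=0$ unless $n_\ell=[1+o(1)]\Nb$.

\textit{(b) A local limit.} Consider the circuit during which the query count first exceeds $\Nb/10$. It exists with probability tending to one. Let $v$ be the record before it, and let $p_+$ and $p_-=1-p_+$ be its outcome probabilities. A projective measurement leaves the qubit in a known state. So a complete record that extends $v$ has $P_\ell=P_vp_\pm q_\ell$, where the factors $q_\ell\geq0$ sum to one for each sign.

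Draw $x_*$ uniformly and run the protocol at that phase. Define $\|f\|=\int_{\mathbb R}|f(x_*+x)|\,dx/(1+x^2)$. Since $\sum_vP_v\leq1$, the mean of $\|P_v\|/P_v(x_*)$ is at most $\pi$. By Eq.~\eqref{eqn:rigid}, the mean of $\sum_\ell\|P_\ell-K_\ell\|/P_v(x_*)$, summed over extensions of $v$, tends to zero. By Markov's inequality, we can fix $x_*$ and $v$ for each protocol so that the first ratio is bounded and the second tends to zero. Move the origin to $x_*$, and divide $P_v$, $P_\ell$ and $K_\ell$ by $P_v(x_*)$.

Entire functions with uniformly bounded type and norm form a normal family, and their limits obey the same bounds. Thus, $P_v\to F$ and $p_+\to p$ locally uniformly. Here, $F(0)=1$, $F$ has type at most $1/10$, and $0\leq p\leq1$ on $\mathbb R$. The query count at the end of the chosen circuit, divided by $\Nb$, tends to some $t\geq1/10$. We have $t\leq1$, because some extension of $v$ has $w_\ell\neq0$. Let $L$ be either of $Fp$ and $F(1-p)$ that is not identically zero. It has type at most $t$, and two further properties.

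First, $L=\mu*K$ for a positive measure $\mu$ with $\int d\mu/(1+\phi^2)<\infty$. Indeed, $\|K(\cdot-\phi)\|$ is comparable to $1/(1+\phi^2)$. The periodized measures $\sum_\ell w_\ell\delta_{\phi_\ell}$ for the given sign therefore satisfy this integrability bound uniformly, and have a vague limit $\mu$. Since $K(x)=\mathcal O(x^{-4})$, their convolutions with $K$ converge to $\mu*K$.

Second, $L$ divides a translate of $K$. Take a bounded interval $I$ on which $L>0$, and set $m_\ell=\int_IP_\ell$. For the given sign, $\sum_\ell m_\ell$ stays bounded away from zero, $\sum_\ell(\|P_\ell\|+\|q_\ell\|)$ is bounded, and $\sum_\ell\|P_\ell-K_\ell\|\to0$. We can therefore select $\ell$ with
\begin{equation}
\|P_\ell\|+\|q_\ell\|=\mathcal O(m_\ell),\quad\|P_\ell-K_\ell\|=o(m_\ell).
\end{equation}
Then $K_\ell/m_\ell$ has bounded norm, and its integral over $I$ tends to one. Comparing the decay rates $\phi^{-2}$ and $\phi^{-4}$ shows that its nearest centre $\phi_\ell$ stays bounded. In the limit, $Lq=K(\cdot-\phi)$ for an entire function $q$ of type at most $1-t$. Hence, $L$ has type exactly $t$. Its zeros are real and double, and none lies in $(\phi-3\pi,\phi+3\pi)$.

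\textit{(c) The case $t<2/3$.} If $L$ had no zeros, it would be a real exponential of finite norm, and hence constant. This contradicts $t>0$. Translate a zero of $L$ to the origin. Since $L=\mu*K$, the measure $\mu$ is then supported on $\{\pm3\pi,\pm5\pi,\ldots\}$. In particular, its Fourier transform obeys $\hat\mu(\omega+1)=-\hat\mu(\omega)$. The transform of $L$ vanishes for $|\omega|>t$, so $\hat\mu$ vanishes for $t<|\omega|<1$. It therefore also vanishes for $0<|\omega|<1-t$.

Choose an irrational $\nu\in(1/3,1-t)$, and let
\begin{equation}
h(x)=\frac{\cos^2(\nu x/2)}{1-(\nu x/\pi)^2}.
\end{equation}
This function has Fourier support in $[-\nu,\nu]$ and integral zero. It is strictly negative at $\pm3\pi,\pm5\pi,\ldots$. Let $\chi$ be an even Schwartz function whose transform equals one on $[-\nu,\nu]$ and is supported in $(t-1,1-t)$. The transform of $\chi*\mu$ is supported at zero. So $\chi*\mu$ is a polynomial of finite norm, that is, a constant. It follows that $\int h\,d\mu=\int h\,(\chi*\mu)\,dx=0$. This forces $\mu=0$ and $L=0$, a contradiction.

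\textit{(d) The case $t\geq2/3$.} Now $p$ has type $\tau\geq t-1/10>1/3$. It is not constant, so part (b) applies to both $Fp$ and $F(1-p)$. Let $f=2p-1$. All zeros of $1-f^2$ are double, so $Q=f'^2/(1-f^2)$ is entire and of finite type. The Bernstein--Szeg\H{o} inequality, $f'^2+\tau^2f^2\leq\tau^2$, shows that $Q$ is bounded on $\mathbb R$. Types add under multiplication of real entire functions of finite type that are bounded on $\mathbb R$. Since $1-f^2$ has type $2\tau$ and $f'^2$ has type at most $2\tau$, $Q$ has type zero and is therefore constant. Solving $f'^2=Q(1-f^2)$ gives $f(x)=\cos[\tau(x-x_0)]$. The zeros of $p$ are then spaced by $2\pi/\tau<6\pi$. This contradicts the zero-free interval found in part (b), and completes the proof.

\end{document}
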